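# Unary two-way alternating automata are doubly exponentially succinct

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many states are needed to simulate two-way alternating finite automata (2AFAs) over a one-letter alphabet. Converting an $n$-state unary 2AFA into a one-way deterministic automaton costs $2^{2^{n/3+o(n)}}$ states in the worst case, and we prove both the upper and the lower bound. For unary one-way alternating automata the same conversion is only singly exponential.

We also show that every $n$-state unary 2AFA has an equivalent unambiguous one-way automaton with $O(4^n)$ states. Hence the simulation by one-way nondeterministic automata costs $2^{\Theta(n)}$ states in the unary case, whereas Geffert and Okhotin proved that it costs $2^{\Theta(n\log n)}$ over arbitrary alphabets.

## 1 Introduction

Alternation and two-way head motion are classical ways of shortening the description of a regular language. Neither enlarges the class of recognized languages, so their effect is measured by the number of states needed to remove them. Converting *one-way alternating finite automata* (1AFAs) into one-way deterministic ones (1DFAs) has a doubly exponential cost [3]. Ladner, Lipton, and Stockmeyer showed that $2^{O(n2^n)}$ states also suffice for *two-way alternating finite automata* (2AFAs) [11].

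The effect of two-way motion becomes visible when the target is a one-way nondeterministic automaton (1NFA). Geffert and Okhotin proved that this simulation costs $2^{\Theta(n\log n)}$ states for 2AFAs, against $2^n$ for 1AFAs. They also showed that $O(4^n)$ states suffice for a 1NFA recognizing the complement [7].

Simulation costs are often very different for *unary* languages, that is, over a one-letter alphabet. The unary case was studied by Chrobak [4] and by Mereghetti and Pighizzini [13], for one-way automata and for two-way deterministic and nondeterministic ones (2DFAs and 2NFAs). All the costs among these models are at most singly exponential. In particular, an $n$-state unary 1AFA has an equivalent $2^n$-state 1DFA.

Much less is known about unary 2AFAs, although two-way alternation is remarkably powerful on unary inputs in the setting of space complexity [5]. To our knowledge, the only available lower bounds are singly exponential and come from counters that 1AFAs can already implement (see, e.g., [1, 10]). This leaves two basic questions. Is the conversion of unary 2AFAs into 1DFAs singly or doubly exponential? Is the factor $\log n$ of Geffert and Okhotin needed in the unary case?

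A doubly exponential unary gap was obtained by Guillon, Prigioniero, and Taheri for 1-limited automata, which can write on their tape [8]. Their machines guess an exponentially large modulus and check with a counter that it divides the input length, which forces the period to be a primorial. Our lower bound uses this divisibility test and the primorial argument. A 2AFA cannot record a guess on the tape, so our automata derive the modulus from the input length itself. The selection of a modulus by a residue, and the resulting cube root, also occur in Okhotin's determinization bound for unary unambiguous automata [14].

**Our results.** We answer both questions (see Table 1). The worst-case cost of converting unary 2AFAs into 1DFAs is $2^{2^{n/3+o(n)}}$ (Theorem 17). The cost of converting them into 1NFAs is $2^{\Theta(n)}$, and the resulting 1NFA can be made unambiguous (Theorem 12). As a consequence of the first result, two-way motion saves exponentially many states in unary alternating automata (Corollary 18). For the singly exponential costs, we do not determine the exact base of the exponential.

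| Target | Upper bound from earlier work | Our lower bound | Our upper bound |
|---|---|---|---|
| 1DFA | $2^{2^{n+o(n)}}$ | $2^{2^{n/3-o(n)}}$ | $2^{2^{n/3+o(n)}}$ |
| 1NFA | $2^{O(n\log n)}$ | $2^{n-o(n)}$ | $\frac54\cdot 4^n$, unambiguous |
| 2DFA, 2NFA | $O(16^n)$ | $2^{n-o(n)}$ | $O(4^n)$ |
| 1AFA | $O(4^n)$ | $2^{n/3-o(n)}$ | $O(4^n)$ |

*Table 1. Costs of simulating $n$-state unary 2AFAs. The last two earlier bounds follow from the 1NFA for the complement in [7], by the quadratic simulation of [4] and by dualization, respectively.*

The upper bounds rest on a structure theorem. On long inputs, a unary 2AFA behaves like a sweeping device that carries a growing set of states between the endmarkers. We bound the joint period of all its sweeps with an argument that Lemmens and Scheutzow developed for nonexpansive maps [12].

**Outline.** Section 2 fixes the model. Section 3 describes the behaviour of unary 2AFAs on long inputs, and Section 4 shows how they simulate registers. Section 5 treats the singly exponential simulations, and Section 6 the simulation by 1DFAs.

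## 2 Preliminaries

We write $[i,j]$ for an interval of integers, $\log$ for the binary logarithm, and $\nu_p(k)$ for the exponent of the prime $p$ in $k$. A 1NFA is *unambiguous* if it has at most one accepting computation on each word.

**Definition 1.** A *unary 2AFA* $\mathcal A$ consists of a finite set $Q$ of states, each either *existential* or *universal*, an initial state $q_0$, and a transition function
$$\delta:Q\times\{a,\vdash,\dashv\}\to 2^{Q\times\{-1,0,+1\}}.$$

We write the input as $a^{M-1}$ with $M\ge1$, so that the endmarkers $\vdash$ and $\dashv$ occupy positions $0$ and $M$. The head never moves beyond them. A *configuration* is a pair $(q,i)$ of a state and a position. The *accepting* configurations form the least set that contains:

- every existential configuration with an accepting successor;
- every universal configuration all of whose successors are accepting, including those without successors.

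The input is accepted if $(q_0,0)$ is accepting.

**Size of models.** We measure size by the number of states. The usual variations in how a computation starts and accepts change this number by an additive constant. In all upper bounds, $\mathcal A$ is a fixed unary 2AFA with $n\ge1$ states, and
$$W=\binom{n}{\lfloor n/2\rfloor}\le 2^{n-1}.$$

**Profiles.** A *profile* assigns a set $X(i)\subseteq Q$ to each position $i$ of an interval. Profiles are compared by pointwise inclusion.

For a tape symbol $\sigma$, the acceptance rule defines a monotone map $T_\sigma$. Given the sets of states assumed to be accepting at positions $i-1$, $i$, and $i+1$, it returns the states that satisfy the rule at $i$. A profile is *$\sigma$-closed at $i$* if
$$T_\sigma(X(i-1),X(i),X(i+1))\subseteq X(i),$$
where the missing neighbour is omitted for endmarkers. Our upper bounds use only the monotonicity of these maps. They therefore also hold when transitions are arbitrary positive Boolean formulas.

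A *left end* $u$ is either $\vdash$ or a subset of $Q$. A *right end* $v$ is either $\dashv$ or a subset of $Q$. For $k\geq1$, a *solution* for $(u,k,v)$ is a profile $X$ on $[0,k]$ such that:

- $X$ is $a$-closed at $1,\dots,k-1$;
- $X(0)=u$ if $u$ is a set, and $X$ is $\vdash$-closed at $0$ otherwise;
- $X(k)=v$ if $v$ is a set, and $X$ is $\dashv$-closed at $k$ otherwise.

Putting $Q$ at all positions with no prescribed value gives a solution, and solutions are closed under intersection. Hence there is a least solution, denoted by $\langle u,k,v\rangle$. The profile $X_M=\langle\vdash,M,\dashv\rangle$ lists the accepting configurations on $a^{M-1}$.

**Fact 2.** *Let $X=\langle u,k,v\rangle$.*

1. *Suppose that $Z$ meets the conditions for a solution, except that at an end which is a set it may take a larger value. Then $X\subseteq Z$. In particular, $X$ is monotone in the ends that are sets.*
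2. *For $0\le i<j\le k$, the restriction of $X$ to $[i,j]$ is, up to translation, $\langle X(i),j-i,X(j)\rangle$. Here $X(i)$ may be replaced by $u$ if $i=0$, and $X(j)$ by $v$ if $j=k$.*

*Proof.* For the first item, lowering the end values of $Z$ to the prescribed sets yields a solution, by monotonicity. For the second, the restriction is a solution for the indicated triple. Replacing it inside $X$ by the least such solution preserves all the conditions on $X$, again by monotonicity. Since $X$ is least, the replacement changes nothing. ∎

## 3 Stable sets

Unary 2DFAs and 2NFAs can be put in forms that reverse the head only on the endmarkers [4, 6]. In this section we obtain a counterpart for 2AFAs, with sets of states in the role of states.

### 3.1 Far from the endmarkers

For $i,j\ge1$, let
$$h(u,i,j,v)=\langle u,i+j,v\rangle(i).$$
The next lemma uses the classical description of a prefix by its behaviour function [11]. The size of the constant $P$ will not matter.

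**Lemma 3.** *There is $P\ge1$ such that, for all ends $u,v$ and all $i,j\ge P$, the set $h(u,i,j,v)$ depends only on $u$, $v$, $i\bmod P$, and $j\bmod P$.*

*Proof.* Define $\varphi_{u,i}(S)=\langle u,i,S\rangle(i-1)$ and $\psi_{v,j}(S)=\langle S,j,v\rangle(1)$. Then $h(u,i,j,v)$ is the least set $S$ satisfying
$$T_a(\varphi_{u,i}(S),S,\psi_{v,j}(S))\subseteq S.$$
Indeed, it satisfies this inclusion by Fact 2(2). Conversely, for any such $S$, joining $\langle u,i,S\rangle$ and $\langle S,j,v\rangle$ gives a solution for $(u,i+j,v)$.

In particular, $\varphi_{u,i+1}(S')=h(u,i,1,S')$ is determined by $\varphi_{u,i}$ and $S'$. As there are finitely many maps $2^Q\to2^Q$, the sequence $(\varphi_{u,i})_i$ is ultimately periodic. The same holds for $(\psi_{v,j})_j$. Take for $P$ a common multiple of the periods of these finitely many sequences that exceeds their preperiods. ∎

For $g\in\mathbb Z$, let $F_g(S)=h(S,i,j,S)$, where $i,j\ge P$, $i\equiv g$, and $j\equiv-g\pmod P$. These maps are monotone. A set $S$ is *stable* if $F_0(S)=S$. A position of an interval is *deep* if its distance from both ends is at least $P$.

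**Lemma 4.**

1. *If $i,i'$ are deep positions of $X=\langle u,k,v\rangle$, then $X(i)$ is stable and $X(i')=F_{i'-i}(X(i))$.*
2. *The map $F_1$ induces a permutation $F$ of the stable sets. On these sets, $F^g=F_g$ for every $g\in\mathbb Z$. In particular, $F$ and $F^{-1}$ preserve inclusion, and $F^P$ is the identity.*

*Proof.* Let $Y=\langle u,k+3P,v\rangle$. By Lemma 3, $Y$ agrees with $X$ on the deep positions of $X$, and $Y$ is $P$-periodic on $[P,k+2P]$. Put $S=X(i)$. Then $Y(i)=Y(i+3P)=S$, so the restriction of $Y$ to $[i,i+3P]$ is $\langle S,3P,S\rangle$. Choose $g\equiv i'-i\pmod P$ with $P\le g<2P$. We obtain
$$X(i')=Y(i+g)=h(S,g,3P-g,S)=F_{i'-i}(S).$$
The case $i'=i$ shows that $S$ is stable.

Now apply the first item to $\langle S,3P,S\rangle$, whose value at a deep position $g$ is $F_g(S)$. It follows that every $F_g(S)$ is stable and that $F_{g'}(F_g(S))=F_{g+g'}(S)$. This gives the second item. ∎

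The *period* of a family of stable sets is the least $\ell\ge1$ such that $F^\ell$ fixes each of its members. It divides $P$. A single set clearly has period at most $2^n$. The period of a chain is the least common multiple of up to $n+1$ such numbers, and yet it obeys the same bound. This is a discrete form of the theorem of Lemmens and Scheutzow on periods of topical maps [12]. We include their argument, adapted to our setting.

**Lemma 5.** *Every chain $S_1\subseteq\dots\subseteq S_k$ of stable sets has period at most $W$.*

*Proof.* Let $\ell$ be the period. For $r\in\mathbb Z_\ell$ and $q\in Q$, let $x_r(q)$ be the number of indices $t$ with $q\in F^r(S_t)$. For an integer $c\ge0$,
$$x_{r+g}\le x_r+c\text{ on }Q
\iff F^{r+g}(S_t)\subseteq F^r(S_{t+c})\text{ for all }1\le t\le k-c.$$
By Lemma 4, the right-hand condition does not depend on $r$. Let $D(g)$ be the least $c\ge0$ for which it holds. Then $D(0)=0$ and $D(g+g')\le D(g)+D(g')$.

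If $D(g)=0$, then $F^g(S_t)\subseteq S_t$ for all $t$. Since $F$ is monotone and has finite order, these inclusions are equalities, so $g=0$. Hence, for $g\ne0$, we have $D(g)\ge1$, and for every $r$ some state $q$ satisfies $x_{r+g}(q)-x_r(q)=D(g)$.

Define
$$E_r=\{q\in Q\mid x_r(q)-x_{r-\eta}(q)=D(\eta)\text{ for some }\eta\ne0\}.$$
We claim that $E_{r+g}\not\subseteq E_r$ whenever $g\neq0$. Among the elements $e$ satisfying
$$D(e)=D(g)+D(e-g),\tag{1}$$
which include $g$, choose one maximizing $D(e)$. Then $e\ne0$, so there is a state $q$ with $x_{r+e}(q)-x_r(q)=D(e)$. As $x_{r+e}(q)-x_{r+g}(q)\le D(e-g)$, we get $x_{r+g}(q)-x_r(q)=D(g)$. Thus $q\in E_{r+g}$.

Suppose that $q\in E_r$, as witnessed by $\eta\ne0$. Then
$$D(e+\eta)\ \ge\ x_{r+e}(q)-x_{r-\eta}(q)=D(e)+D(\eta)\ \ge\ D(g)+D(e+\eta-g)\ \ge\ D(e+\eta).$$
So $e+\eta$ satisfies (1) and $D(e+\eta)>D(e)$, a contradiction.

The sets $E_r$ therefore form an antichain of $\ell$ subsets of $Q$. By Sperner's theorem [16], $\ell\le W$. ∎

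### 3.2 The chain of an input length

We describe the effect of the endmarkers by the maps
$$\lambda(S)=h(\vdash,P,P,S),\qquad \rho(S)=h(S,P,P,\dashv).$$
Both are monotone, and their values are stable by Lemma 4. For $M\in\mathbb Z$, define
$$V_0=\emptyset,\qquad U_t=\lambda(V_t),\qquad V_{t+1}=F^{-M}\big(\rho(F^M(U_t))\big).\tag{2}$$
By monotonicity, the sequences $(V_t)$ and $(U_t)$ are nondecreasing. We use the following notation:

- $V(M)$ is the limit of $(V_t)$, and $d(M)$ is its period;
- $C(M)=\{U_0,V_1,U_1,V_2,\dots\}$, and $\ell(M)$ is its period.

All of these depend only on $M\bmod P$. To relate them to $\mathcal A$, we solve two overlapping intervals in turn, as in Schwarz's alternating method for boundary value problems.

**Lemma 6.** *For all $M,M'\in\mathbb Z$:*

1. *$C(M)$ is a chain with largest member $V(M)$. Hence $d(M)$ divides $\ell(M)$, and $\ell(M)\le W$.*
2. *If $M\ge5P$, then $X_M(P)=V(M)$.*
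3. *If $M'\equiv M\pmod{\ell(M)}$, then $C(M')=C(M)$.*
4. *If $M'\equiv M\pmod{d(M)}$, then $V(M')\subseteq V(M)$.*

*Proof.* For the first two items, we may assume $M\ge5P$. Choose $\alpha\equiv M\pmod P$ with $P\le\alpha<2P$. Let $Y_t=\langle\vdash,4P,V_t\rangle$, and let $Z_t$ be $\langle F^M(U_t),M-\alpha,\dashv\rangle$ translated to $[\alpha,M]$.

Lemma 3 gives $Y_t(P)=U_t$ and $Z_t(M-P)=\rho(F^M(U_t))$. By Lemma 4,
$$Y_t(\alpha)=F^M(U_t),\qquad Y_t(3P)=U_t,\qquad Z_t(3P)=Z_t(4P)=V_{t+1}.$$
By Fact 2(2), the restrictions of $Y_t$, $Z_t$, and $Y_{t+1}$ to $[\alpha,4P]$ are the least solutions with respective ends
$$(F^M(U_t),V_t),\qquad(F^M(U_t),V_{t+1}),\qquad(F^M(U_{t+1}),V_{t+1}).$$
Thus $Y_t\subseteq Z_t\subseteq Y_{t+1}$ on this interval. Evaluating at $3P$ gives $U_t\subseteq V_{t+1}\subseteq U_{t+1}$. Together with Lemma 5, this proves the first item.

Suppose that $V_t\subseteq X_M(4P)$, which holds for $t=0$. Fact 2(1) gives $Y_t\subseteq X_M$ on $[0,4P]$, then $Z_t\subseteq X_M$ on $[\alpha,M]$, and so $V_{t+1}\subseteq X_M(4P)$. These inclusions therefore hold for all $t$. Once the sequences have stabilized, $Y_t$ and $Z_t$ agree on $[\alpha,4P]$. Together they form a solution for $(\vdash,M,\dashv)$ contained in $X_M$, which must be $X_M$. Hence $X_M(P)=U_t=V(M)$.

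For the third item, $F^{M'}$ and $F^M$ agree on $C(M)$. Therefore
$$\rho(F^{M'}(U_t))=\rho(F^M(U_t))=F^M(V_{t+1})=F^{M'}(V_{t+1}),$$
and (2) produces the same sequences for $M'$ as for $M$.

For the fourth item, the set $V=V(M)$ satisfies $\lambda(V)=V$ and $\rho(F^M(V))=F^M(V)$, by the first item. As $F^{M'}(V)=F^M(V)$, it is a fixed point of the monotone map $F^{-M'}\circ\rho\circ F^{M'}\circ\lambda$. It therefore contains all iterates of $\emptyset$ under this map. ∎

Define the $P$-periodic set
$$\mathsf{Acc}=\{M\in\mathbb Z\mid q_0\in\langle\vdash,P,V(M)\rangle(0)\}.$$
By Lemma 6(2) and Fact 2(2), for $M\ge5P$ the word $a^{M-1}$ is accepted if and only if $M\in\mathsf{Acc}$. We now replace the threshold $5P$ by an explicit one. The first half of the proof uses the pairs of consecutive sets on which the complement construction of [7] is based.

**Lemma 7.** *For every $M>4^n$, the automaton $\mathcal A$ accepts $a^{M-1}$ if and only if $M\in\mathsf{Acc}$.*

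*Proof.* A word $a^{k-1}$ is rejected exactly when some solution $X$ for $(\vdash,k,\dashv)$ has $q_0\notin X(0)$. Suppose that such a solution satisfies
$$(X(i),X(i+1))=(X(j),X(j+1))\tag{3}$$
with $0\le i<j<k$. Deleting or repeating the values at positions $i+1,\dots,j$ preserves the neighbourhood of every position. It thus yields a solution witnessing the rejection of the shorter or longer word.

Assume first that $a^{M-1}$ is rejected. Since $M>4^n$, the profile $X_M$ satisfies (3) for some $i<j$. Repeating that segment $5P$ more times gives a rejected word $a^{M'-1}$ with $M'\ge5P$ and $M'\equiv M\pmod P$. Hence $M\notin\mathsf{Acc}$.

Conversely, assume that $M\notin\mathsf{Acc}$. Put $M'=M+5P$, $X=X_{M'}$, $V=V(M)$, and $\theta=4^n/2$. Then $q_0\notin X(0)$. By Lemmas 4 and 6, $X(i)=F^i(V)$ at every deep position. We claim that this equality holds throughout $[\theta,M'-\theta]$.

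For $0\le i\le M'-2P$, the position $i+P$ is deep, so Fact 2(2) gives
$$X(i+1)=\langle X(i),P,F^i(V)\rangle(1).$$
In this range, the pairs $z_i=(X(i),F^i(V))$ are thus successive iterates of the map
$$(S,S')\mapsto\big(\langle S,P,S'\rangle(1),\,F(S')\big).$$
With $S'$ ranging over the orbit of $V$, this map acts on at most $2^nd(M)\le\theta$ pairs. Hence every $z_i$ in the range with $i\ge\theta$ lies on the cycle reached from $z_0$. Since $z_P=z_{2P}$, that cycle consists of $z_P,\dots,z_{2P}$, each of which has two equal components. So $X(i)=F^i(V)$ for $\theta\le i\le M'-2P$. The mirror argument gives the same for $2P\le i\le M'-\theta$, which proves the claim.

As $M\ge2\theta+1$, the claim shows that (3) holds for $i=\theta$ and $j=\theta+5P$. Deleting this segment proves that $a^{M-1}$ is rejected. ∎

## 4 Registers

An alternating automaton can maintain a binary counter with two states per bit, one for each value (see, e.g., [1]). For a sharp exponent we need $1+o(1)$ states per bit. We achieve this by coding large digits as sets of equal size, and by passing all digits through one small table.

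Fix $b\ge2$ and $m\ge1$, and put
$$B=\binom b{\lfloor b/2\rfloor}\ge\frac{2^b}{b+1},\qquad K=B^m.$$
A *cell* consists of $\kappa\in\{1,2\}$ digits from $[0,B-1]$ and a Boolean *flag*. Let $\Gamma$ be the set of cells. A *register* is given by a finite set $\Omega$ of control values and a map $f:\Omega\times\Gamma\to\Omega\times\Gamma$. Its *contents* are tuples $(c;z_1,\dots,z_m)$, and one step is
$$(c;z_1,\dots,z_m)\mapsto(c';z_2,\dots,z_m,z'),\qquad\text{where }(c',z')=f(c,z_1).$$
A *round* consists of $m$ steps. Initially only the first cell is flagged, so the flag signals the start of each round.

We code a digit by a $\lfloor b/2\rfloor$-element subset of a $b$-element set, and a flag by a one-element subset of a two-element set. A cell $z$ is then coded by a subset $\mathrm{code}(z)$ of a set $E$ of size $\kappa b+2$. All codes have the same size, so no code contains another.

We use existential states $[c]$ for $c\in\Omega$, and $[j;e]$ for $1\le j\le m$ and $e\in E$. A tape position *holds* $(c;z_1,\dots,z_m)$ if, among these states, the ones accepting at that position are exactly $[c]$ and the states $[j;e]$ with $e\in\mathrm{code}(z_j)$.

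**Lemma 8.** *Using $m(\kappa b+2)+|\Omega|(1+|\Gamma|)$ states, one can define transitions on $a$ and $\dashv$ with the following property. If position $0$ holds some contents, then each position $i$ holds the contents reached after $i$ steps. The mirror statement, for steps from right to left, also holds.*

*Proof.* Add a universal state $[c\,|\,z]$ for each $(c,z)\in\Omega\times\Gamma$. The transitions are as follows.

- For $j<m$, the state $[j;e]$ moves left to $[j+1;e]$.
- The state $[c\,|\,z]$ moves left to $[c]$ and to all $[1;e]$ with $e\in\mathrm{code}(z)$.
- The state $[c']$ chooses, without moving, some $[c\,|\,z]$ such that $f(c,z)$ has first component $c'$.
- The state $[m;e]$ chooses, without moving, some $[c\,|\,z]$ such that $e$ belongs to the code of the second component of $f(c,z)$.

If position $i-1$ holds $(c;z_1,\dots,z_m)$, then $[c\,|\,z_1]$ is the only added state accepting at position $i$. Hence position $i$ holds the next contents. ∎

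Any fixed initial contents can be imposed by the transitions on the starting endmarker. The states that should accept move to one extra universal state without transitions, and the others have no transition.

**The counter.** Our first register has one digit $x$ per cell and two control bits, a carry $\gamma$ and an overflow bit $o$. All digits and both bits are initially zero. A step performs the following operations.

1. If the cell is flagged, set $o\leftarrow o\vee\gamma$ and then $\gamma\leftarrow1$.
2. Set $(\gamma,x)\leftarrow(\lfloor(x+\gamma)/B\rfloor,\ (x+\gamma)\bmod B)$.

After $t$ rounds, the cells contain the base-$B$ digits of $t\bmod K$, least significant first. Round $K$ is the first to end with a carry. Hence $o=0$ after $M$ steps if and only if $M\le mK$.

## 5 Exponential gap from 2AFAs to 1NFAs and 2DFAs

We begin with the upper bounds, which now follow from Section 3.

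**Proposition 9.** *Every $n$-state unary 2AFA can be simulated by:*

1. *an unambiguous 1NFA with at most $4^n+W(W+1)/2\le\frac54\cdot4^n$ states;*
2. *a 2DFA with $O(4^n)$ states.*

*Proof.* The 1NFA has an initial path of $4^n$ states, which decides the words of length less than $4^n$. From the end of this path it branches into disjoint cycles of lengths $k=1,\dots,W$. The cycles are entered so that, after reading $a^{M-1}$, the cycle of length $k$ is in its state $M\bmod k$. The state $r$ of that cycle is final if $\ell(r)=k$ and $r\in\mathsf{Acc}$.

Let $M>4^n$ and $r=M\bmod k$. By Lemma 6(3), $\ell(r)=k$ if and only if $\ell(M)=k$, and in that case $V(r)=V(M)$. Therefore only the cycle of length $\ell(M)$ can accept. This cycle exists because $\ell(M)\le W$, and it accepts exactly when $M\in\mathsf{Acc}$. We conclude by Lemma 7.

The 2DFA also decides the short words directly. On a longer word it computes $r=M\bmod k$ for $k=1,2,\dots$, using one traversal and $O(k)$ states for each $k$. It stops when $\ell(r)=k$, and accepts if $r\in\mathsf{Acc}$. ∎

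For the lower bound we use a finite language.

**Lemma 10.** *The language $\{a^N\mid N<mK\}$ is recognized by a 2AFA with $m(b+2)+O(2^b)$ states.*

*Proof.* Simulate the counter from left to right by Lemma 8. The initial state walks to $\dashv$ and chooses a control state with $o=0$. ∎

The next lemma is a standard consequence of pumping every complete traversal of the input (see [13]).

**Lemma 11.** *A unary $s$-state 2NFA that accepts a word of length greater than $s$ accepts infinitely many words.*

**Theorem 12.** *For each of the following targets, the worst-case cost of simulating an $n$-state unary 2AFA is at least $2^{n-o(n)}$ and at most $O(4^n)$ states: 1NFAs, unambiguous 1NFAs, 2DFAs, and 2NFAs.*

*Proof.* The upper bounds are given by Proposition 9. For large $n$, take $b=\lfloor(\log n)/4\rfloor$ and the largest $m$ for which the automaton of Lemma 10 has at most $n$ states. Then $m=(1-o(1))n/b$ and $\log B=(1-o(1))b$, so $K=2^{n-o(n)}$. By Lemma 11, an equivalent automaton of any of the four kinds has $mK-O(1)$ states or more. ∎

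## 6 Doubly exponential gap from 2AFAs to 1DFAs

### 6.1 Upper bound

Let $\pi$ be the least common multiple of the numbers $d(M)$, for $M\in\mathbb Z$. By Lemma 6(4), if $M\notin\mathsf{Acc}$, then the whole class $M+d(M)\mathbb Z$ avoids $\mathsf{Acc}$. Hence $\mathsf{Acc}$ is $\pi$-periodic, and it remains to count the prime factors of $\pi$.

Since the orbits of $F$ are disjoint, there are at most $2^{n/2+o(n)}$ such factors. To reach the exponent $n/3$, we show that the orbit lengths must also have large cofactors. The random selection used for this is in the spirit of probabilistic proofs of Bollobás's set-pair inequality [2].

**Lemma 13.** *The number $R$ of distinct primes dividing $\pi$ is at most $2^{n/3+O(n/\log n)}$.*

*Proof.* All sums below range over the primes $p$ dividing $\pi$. For each of them, choose $M_p$ such that $p$ divides $d(M_p)$. Write $S_p=V(M_p)$, $d_p=d(M_p)$, and $\ell_p=\ell(M_p)$. Let $c_p$ be the largest divisor of $d_p$ coprime to $p$.

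The orbit of $S_p$ under $F$ has $d_p$ elements. Distinct orbits are disjoint, and the size of an orbit has at most $n$ prime factors. Therefore
$$\sum_p p\,c_p\le\sum_p d_p\le n2^n.\tag{4}$$
Let $\tau$ be the largest number of divisors of an integer in $[1,2^n]$. We shall prove that
$$\sum_p\frac1{c_p}\le(n+1)\tau^4.\tag{5}$$

Give each prime dividing $P$ an independent random label. The label is $*$ with probability $1/2$, and is the integer $e\ge0$ with probability $1/(2(e+1)(e+2))$. Say that $p$ is *selected* if its label is $*$ and every other prime $s$ dividing $\ell_p$ has label $\nu_s(d_p)$.

If a prime has exponent $k\ge1$ in $\ell_p$, it receives its required label with probability at least
$$\frac1{2(k+1)(k+2)}\ge(k+1)^{-4}.$$
The product of the numbers $k+1$ is the number of divisors of $\ell_p$, and $\ell_p\le2^n$ by Lemma 6(1). Hence each $p$ is selected with probability at least $\tau^{-4}$.

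We claim that, if $p\ne p'$ are both selected and $|S_p|=|S_{p'}|$, then the classes $M_p+c_p\mathbb Z$ and $M_{p'}+c_{p'}\mathbb Z$ are disjoint. Since both labels are $*$, we have $p\nmid\ell_{p'}$ and $p'\nmid\ell_p$. So a prime $s$ dividing both $d_p$ and $\ell_{p'}$ differs from $p$ and $p'$, and its label equals both $\nu_s(d_p)$ and $\nu_s(d_{p'})$. It follows that $\gcd(d_p,\ell_{p'})$ divides both $c_p$ and $c_{p'}$.

If the two classes met, then $M_p$ and $M_{p'}$ would be congruent modulo this greatest common divisor. The Chinese remainder theorem would give an integer $M$ with
$$M\equiv M_p\pmod{d_p},\qquad M\equiv M_{p'}\pmod{\ell_{p'}}.$$
By Lemma 6(3,4), $S_{p'}=V(M)\subseteq S_p$. These sets have the same size, so they are equal. Then $p$ divides $d_{p'}$ and hence $\ell_{p'}$, a contradiction. This proves the claim.

The densities of disjoint residue classes sum to at most $1$, and $|S_p|$ takes at most $n+1$ values. Thus the sum of $1/c_p$ over the selected primes is always at most $n+1$. Taking expectations gives (5).

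Finally, $\sum_p\sqrt p\ge\sum_{j=1}^R\sqrt j\ge\frac23R^{3/2}$. By (4), (5), and the Cauchy–Schwarz inequality,
$$\frac49R^3\le\Big(\sum_p p\,c_p\Big)\Big(\sum_p\frac1{c_p}\Big)\le n(n+1)\tau^42^n.$$
An integer $x$ has at most $2^{O(\log x/\log\log x)}$ divisors [9, Theorem 317]. Hence $\tau\le2^{O(n/\log n)}$, and the lemma follows. ∎

**Proposition 14.** *Every $n$-state unary 2AFA has an equivalent 1DFA with at most $2^{2^{n/3+O(n/\log n)}}$ states.*

*Proof.* By Lemma 7, an initial path of $4^n$ states followed by a cycle of length $\pi$ suffices. Every prime power dividing $\pi$ divides some $d(M)\le2^n$. Thus $\pi\le2^{nR}$, and we apply Lemma 13. ∎

### 6.2 A small 2AFA that computes its own modulus

Our witness uses two registers. The first computes a residue of the input length from left to right. The second carries this residue back and uses it as a modulus. Altogether they store three numbers less than $K$, which accounts for the factor $1/3$.

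**Lemma 15.** *There is a unary 2AFA $\mathcal A_{b,m}$ with $m(3b+4)+O(4^b)$ states such that, for every $t\ge1$,*
$$\mathcal A_{b,m}\text{ accepts }a^{tm-1}\iff (t\bmod K)+1\text{ divides }t.$$

*Proof.* The first register is the counter of Section 4, simulated from left to right. When $M=tm$, position $M$ holds the digits of $r=t\bmod K$.

The second register is simulated from right to left. Each cell has two digits $(x,y)$. The control consists of three bits $\gamma$, $\mathit{reset}$, and $\mathit{equal}$. A step leaves $x$ and the flag unchanged and performs the following operations.

1. If the cell is flagged, set $\mathit{reset}\leftarrow\mathit{equal}$, and then $\mathit{equal}\leftarrow1$ and $\gamma\leftarrow1$.
2. If $\mathit{reset}=1$, set $y\leftarrow0$. Otherwise set $(\gamma,y)\leftarrow(\lfloor(y+\gamma)/B\rfloor,\ (y+\gamma)\bmod B)$.
3. If $y\neq x$, set $\mathit{equal}\leftarrow0$.

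Initially the $y$-digits are zero and all control bits are $1$. The $x$-digits are copied from the first register: on $\dashv$, each state coding an $x$-digit switches, without moving, to the corresponding state of the first register.

Let $M=tm$. The $x$-digits then represent $r$ after every round. The first round sets the number represented by the $y$-digits to zero. Each later round resets this number if it equals $r$, and increments it otherwise. After $j\ge1$ rounds it is therefore $(j-1)\bmod(r+1)$, and $\mathit{equal}=1$ if and only if $r+1$ divides $j$.

By Lemma 8, position $0$ holds the contents after $t$ rounds. The initial state chooses, without moving, a control state of the second register with $\mathit{equal}=1$. The total number of states is $m(b+2)+m(2b+2)+O(B^2)$. ∎

Stationary moves are not essential to our lower bounds. For the copy, one can start the first register one step ahead and read it at position $M-1$. The remaining stationary moves have only $O(B^2)$ target states. They can be replaced by a step to a neighbouring cell and back, at the cost of two new states per target.

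### 6.3 Lower bounds

As in [8], we bound the period from below by a primorial. The product of the primes not exceeding $k$ is greater than $e^{k(1-1/\ln k)}$ for $k\ge41$ [15, Formula (3.16)]. In this range it is therefore greater than $2^k$.

**Lemma 16.** *If $K\ge41$, every 1DFA equivalent to $\mathcal A_{b,m}$ has at least $2^{K/2}$ states.*

*Proof.* Let $c$ be the length of the cycle of such a 1DFA, and let $p\le K$ be a prime not dividing $B$. Since $p$ and $K$ are coprime, there are arbitrarily large $t$ with
$$t\equiv p-1\pmod K,\qquad t\equiv0\pmod p.$$
Take one for which the 1DFA is on its cycle after reading $a^{tm-1}$. This word is accepted by Lemma 15, and hence so is $a^{(t+Kc)m-1}$. As $t+Kc\equiv p-1\pmod K$, the same lemma shows that $p$ divides $t+Kc$. Thus $p$ divides $c$.

The product of the primes dividing $B$ is at most $B\le K$. Therefore $c>2^K/K\ge2^{K/2}$. ∎

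The two bounds combine into our main result.

**Theorem 17.** *The worst-case cost of converting $n$-state unary 2AFAs into 1DFAs is $2^{2^{n/3+o(n)}}$ states. More precisely:*

1. *every $n$-state unary 2AFA has an equivalent 1DFA with at most $2^{2^{n/3+O(n/\log n)}}$ states;*
2. *for every sufficiently large $n$, there is a unary 2AFA with at most $n$ states for which every equivalent 1DFA has at least $2^{2^{n/3-O(n\log\log n/\log n)}}$ states.*

*Proof.* The first item is Proposition 14. For the second, take $b=\lfloor(\log n)/4\rfloor$, so that $4^b\le\sqrt n$. Let $m$ be the largest integer for which $\mathcal A_{b,m}$ has at most $n$ states. Then $m=(n-O(\sqrt n))/(3b+4)$, and
$$\log K\ge m\big(b-\log(b+1)\big)=\frac n3-O\!\left(\frac{n\log\log n}{\log n}\right).$$
We conclude by Lemma 16. ∎

The same witnesses separate two-way from one-way alternation.

**Corollary 18.** *The worst-case cost of converting $n$-state unary 2AFAs into 1AFAs is at least $2^{n/3-o(n)}$ and at most $O(4^n)$ states.*

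*Proof.* The upper bound follows from Proposition 9. The reversal of a language recognized by an $s$-state 1AFA is recognized by a $2^s$-state 1DFA [3], and a unary language is its own reversal. The lower bound thus follows from Theorem 17(2). ∎
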